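\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bba}{\mathbb{A}}\newcommand{\bbc}{\mathbb{C}}\newcommand{\bbg}{\mathbb{G}}
\newcommand{\bbp}{\mathbb{P}}\newcommand{\bbq}{\mathbb{Q}}\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\caa}{\mathcal{A}}\newcommand{\cae}{\mathcal{E}}\newcommand{\cah}{\mathcal{H}}
\newcommand{\can}{\mathcal{N}}\newcommand{\cao}{\mathcal{O}}\newcommand{\cax}{\mathcal{X}}
\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\age}{age}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rank jumps by two and three]{Rank jumps by two and three in families of abelian varieties of Kodaira dimension at most zero}
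\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 14D07, 14G05, 14K15}
\keywords{Abelian varieties, Mordell--Weil rank, base change, Kodaira dimension}

\begin{abstract}
Let $\caa\to\bbp^1$ be a non-constant family of abelian varieties over a number field $k$. Hindry and Salgado proved that if $\caa$ is $k$-unirational, then infinitely many fibres have rank at least the generic rank plus one. We show that, after a finite extension of $k$, one can be replaced by three and unirationality by $\kappa(\caa)=-\infty$. When $\kappa(\caa)=0$ we obtain a jump of three if the non-constant part has dimension $g\geq3$, and of two if $g\leq2$. For $4\leq g\leq7$ we assume that there are at least five bad fibres.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a number field, $B=\bbp^1_k$ and $K=k(B)$. A \emph{family of abelian varieties} is a flat morphism $\pi:\caa\to B$ of projective $k$-varieties whose generic fibre is an abelian variety $A/K$. We write $\kappa(\caa)$ for the Kodaira dimension of a smooth model of $\caa$ and $A_0$ for the $K/k$-trace of $A$, and we put $g=\dim A/A_0$. By Silverman's specialisation theorem \cite{sil}, almost all fibres $\caa_t$ with $t\in B(k)$ have rank at least $\rk A(K)$. We are interested in how much larger the rank can be forced to become. The starting point is the following result.

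\begin{theorem}[Hindry--Salgado {\cite[Theorem 1.4]{hs}}]\label{old}
If $\caa$ is $k$-unirational, then $\rk\caa_t(k)\geq\rk A(K)+1$ for infinitely many $t\in B(k)$.
\end{theorem}

Colliot-Th\'el\`ene \cite{ct} extended this to bases of any dimension, and proved that the set of such $t$ is not thin when $\caa$ has the Hilbert property. His method gives a jump larger than one only when $A$ has extra endomorphisms. Arriola Corpion and Salgado \cite{as} obtained a jump of one, after a finite extension of $k$, for pencils of genus two curves on K3 surfaces. Larger jumps have been studied mainly on elliptic surfaces. For rational elliptic surfaces with suitable conic bundles, Salgado \cite{sal} and Loughran--Salgado \cite{ls} obtain two, and Dias Costa--Salgado \cite{ds} obtain three. In higher relative dimension, \cite[\S6.4]{hs} gives a jump of two for a special class of Jacobians.

We prove jumps of two and three under a geometric condition on the total space.

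\begin{definition}
The family satisfies condition $(\cah_0)$ if $g\geq1$, $\kappa(\caa)\leq0$ and, in case $4\leq g\leq7$, the variety $A$ has bad reduction at five or more points of $B(\bar k)$. We then put
$$m=\begin{cases}2&\text{if }\kappa(\caa)=0\text{ and }g\leq2,\\ 3&\text{otherwise.}\end{cases}$$
\end{definition}

\begin{theorem}\label{main}
Assume $(\cah_0)$. There is a finite extension $k_0/k$ such that, for every finite extension $k'/k_0$, infinitely many $t\in B(k')$ satisfy
\begin{equation}\label{jump}
\rk\caa_t(k')\geq\rk A(k'(B))+m.
\end{equation}
\end{theorem}

The theorem follows from a statement about base change.

\begin{theorem}\label{mainbis}
Assume $(\cah_0)$ and put $A'=A/A_0$. There is a finite covering $C\to B$ over $\bar k$, with $C$ of genus at most one, such that
$$\rk A'(\bar k(C))\geq\rk A'(\bar k(B))+m.$$
\end{theorem}

\begin{corollary}
Suppose that $g\geq1$ and that $\caa$ is unirational, or merely uniruled, over $\bar k$. If $4\leq g\leq7$, suppose that there are at least five bad fibres. Then, over every sufficiently large number field, infinitely many fibres have rank at least the generic rank plus three.
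\end{corollary}

\begin{remark}
Hindry and Salgado ask whether every non-constant family has infinitely many rank jumps over $k$ itself \cite[Remark 1.6]{hs}. We do not settle this and, unlike Theorem \ref{old}, our results need a field extension. Removing the extension would prove the Zariski density of rational points on all del Pezzo surfaces of degree one, which is an open problem. The analogue of Theorem \ref{mainbis} over $\bbc$ fails in Kodaira dimension one (Section \ref{sharp}). We expect the condition on five bad fibres to be unnecessary, but have not removed it. It is used only in the last step of Proposition \ref{tri}.
\end{remark}

We detect new sections as Hodge classes, so no moving family of rational curves is needed. The hypothesis $\kappa(\caa)\leq0$ bounds the degree of the Hodge bundle. In most cases this yields a rational base change whose quadratic twists by $t-x$ have $h^{2,0}\leq1$. Infinitely many of these twists then have positive rank, and any three of them become trivial twists on a common curve of genus one. The idea of combining double covers is that of \cite{sal,ls,ds}. The use of cyclic covers with controlled $h^{2,0}$ goes back to Stiller \cite{st} and Fastenberg \cite{fa}.

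\medskip
\noindent{\bf Examples.} The rank jumps by two on every Calabi--Yau threefold with a non-constant abelian surface fibration having a section. It also jumps by two for every non-constant family of genus two Jacobians coming from a surface with $p_g=0$. Our first key lemma does not need $\kappa(\caa)\leq0$, and gives a jump of three for certain pencils of plane quintics and sextics.

\smallskip
\noindent{\bf Plan.} Sections \ref{neron} and \ref{hodge} collect what we need on N\'eron models and Hodge theory. Section \ref{key} contains two key lemmas on quadratic twists. Section \ref{cyclic} shows how to choose the base change and proves the theorems. Section \ref{examples} treats the examples.

\section{N\'eron models and Kodaira dimension}\label{neron}

Fix $\bar k\subset\bbc$. Until Section \ref{proofs}, $A$ is an abelian variety of dimension $g\geq1$ over $\bar k(B)=\bar k(t)$ with trivial trace, and we work over $\bbc$. Let $U\subset B$ be its locus of good reduction, $V=R^1\pi_*\bbq$ the local system on $U$, and $F\subset V\otimes\cao_U$ the Hodge bundle. The invariant differentials on the N\'eron model extend $F$ to a vector bundle $\cae$ on $B$. For a covering $\psi:C\to B$ we write $\cae_C$ for the bundle attached in the same way to $A_{\bbc(C)}$.

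\subsection{Exponents}
Let $z$ be a local coordinate at $c\in B$. The reduction becomes semistable after adjoining some $z^{1/n}$. Choose a basis $\omega_1,\dots,\omega_g$ of invariant differentials on the semistable model consisting of $\mu_n$-eigenvectors. Define the \emph{exponents} $\alpha_{c,i}\in\bbq\cap[0,1)$ by requiring $z^{-\alpha_{c,i}}\omega_i$ to be invariant.

Under tame base change, the Lie algebra of the N\'eron model downstairs is the invariant part of the one upstairs \cite[Theorem 4.2]{ed}. Hence the $z^{-\alpha_{c,i}}\omega_i$ form a basis of $\cae$ at $c$. At a point of ramification index $e$ above $c$, the exponents are the fractional parts $\{e\alpha_{c,i}\}$. We put
$$\age_c(e)=\sum_i\{e\alpha_{c,i}\}.$$
Let $h\geq0$ be the stable Faltings height of $A$, which vanishes exactly when $A$ is isotrivial. With $e_w$ denoting ramification indices, we get
\begin{equation}\label{degree}
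\deg\cae_C=h\deg\psi+\sum_{w\in C}\age_{\psi(w)}(e_w).
\end{equation}

We use two further standard facts. The eigenvalues of the local monodromy $T_c$ on $V$ are the $\exp(\pm2\pi\sqrt{-1}\,\alpha_{c,i})$. In sectors at $c$, the coordinates of $\omega_i$ in a flat frame are $O(|\log|z||)$.

\subsection{The invariant $\delta$}
Define
$$\delta_c=1-\max_{e\geq1}\frac{1-\age_c(e)}{e},\qquad \delta(A)=h+\sum_{c\in B}\delta_c.$$
The maximum is positive, so it is attained at finitely many $e$. Let $e_c$ be the \emph{largest} of them. At a semistable point we have $e_c=1$ and $\delta_c=0$.

\begin{lemma}\label{half}
We have $\{e_c\alpha_{c,i}\}<1/2$ for all $i$.
\end{lemma}
\begin{proof}
Otherwise $\age_c(2e_c)\leq2\age_c(e_c)-1$, and $2e_c$ would also attain the maximum.
\end{proof}

The next lemma is the easy half of the canonical bundle formula (compare \cite{fm}).

\begin{lemma}\label{kodaira}
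If $\kappa(\caa)\leq0$ then $\delta(A)\leq2$. If $\kappa(\caa)=-\infty$ then $\delta(A)<2$. This also holds when $A$ has a constant part, which does not affect $\delta(A)$.
\end{lemma}
\begin{proof}
We may assume $\caa$ smooth. For $M$ sufficiently divisible, consider the line bundle on $B$ generated at each point $c$ by
$$\bigl(z^{-\delta_c}\,dz\wedge\omega_1\wedge\dots\wedge\omega_g\bigr)^{\otimes M}.$$
It has degree $M(\delta(A)-2)$. It suffices to show that its sections define regular $M$-canonical forms on $\caa$.

Let $Z$ be a component of multiplicity $e$ of the fibre at $c$, and make the base change $z=x^e$. Above the generic point of $Z$, the normalised base change is \'etale over $\caa$ and smooth over the new base. By the N\'eron mapping property it maps there to the N\'eron model. So the form $\Omega=x^{-\age_c(e)}dx\wedge\omega_1\wedge\dots\wedge\omega_g$ is regular there. Now
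$$z^{-\delta_c}dz\wedge\omega_1\wedge\dots\wedge\omega_g=e\,x^{\,e-1+\age_c(e)-e\delta_c}\,\Omega,$$
and the exponent of $x$ is non-negative by the definition of $\delta_c$.
\end{proof}

\section{Hodge theory}\label{hodge}

\begin{definition}
We say that $A$ \emph{gains} $n$ if there is a covering $C\to B$ over $\bar k$, with $C$ of genus at most one, such that $\rk A(\bar k(C))\geq\rk A(\bar k(B))+n$. We say that $A$ satisfies $(\can)$ if its trace remains trivial on every covering of genus at most one.
\end{definition}

By the theorem of the fixed part, $(\can)$ means that $V$ acquires no non-zero invariant vector on such a covering. It suffices to test coverings that are \'etale over $U$, and these are defined over $\bar k$. If $(\can)$ fails, then $A$ gains every $n$, because a non-zero abelian variety over $\bar k$ has infinite rank. Condition $(\can)$ passes to any base change $\bbp^1\to B$, and if such a base change gains $n$ then so does $A$.

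Let $j$ denote the inclusion of the locus of good reduction.

\begin{proposition}[Zucker \cite{zu}]\label{zucker}
Suppose that $A_{\bbc(C)}$ has trivial trace. The group $H=H^1(C,j_*\psi^*V)$ carries a polarised Hodge structure of weight two, computed by $L^2$ harmonic forms, and
$$H^{2,0}=H^0(C,\cae_C\otimes\Omega^1_C),\qquad H^{0,2}=H^1(C,\cae_C^\vee),\qquad H^0(C,\cae_C^\vee)=0.$$
\end{proposition}

The exponential sequence of the N\'eron model then identifies $A(\bbc(C))\otimes\bbq$ with the space of rational classes of type $(1,1)$ in $H$. If the covering is defined over $\bar k$, all these points are defined over $\bar k(C)$, since the trace is trivial.

On $B=\bbp^1$ the proposition shows that $\cae$ is a sum of line bundles of positive degree. Write $f_c=\rk(T_c-1)$ for the conductor at $c$; it is positive exactly at the points of bad reduction. Using the Euler characteristic formula, we obtain
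\begin{equation}\label{numbers}
h^{2,0}=\deg\cae-g,\qquad \dim H^1(B,j_*V)=\sum_cf_c-4g.
\end{equation}
The second formula also holds for any twist of $V$ by a character of finite order, provided the twist has no invariants.

In an equisingular family the groups $H$ form a variation of Hodge structure. For a tangent vector $v$ to the parameter space, let $\theta_v:H^{2,0}\to H^{1,1}$ be the map induced by the Gauss--Manin connection. Let $Q$ be the polarisation.

\begin{proposition}[Green, see {\cite[Proposition 5.20]{vo}}]\label{green}
Consider a polarised variation of weight two over a connected manifold. Suppose that at some point there is $\lambda\in H^{1,1}$ such that no non-zero $\varpi\in H^{2,0}$ satisfies $Q(\lambda,\theta_v\varpi)=0$ for all $v$. Then the points carrying a non-zero rational class of type $(1,1)$ are dense.
\end{proposition}

If $h^{2,0}=1$, the hypothesis holds as soon as the line $H^{2,0}$ is not flat.

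\section{Two key lemmas}\label{key}

For $c\in B$ put
$$p_c=\deg\cae-\#\{i:\alpha_{c,i}\geq1/2\}.$$

\begin{lemma}\label{one}
Assume $(\can)$, and that all exponents outside $\{0,\infty\}$ are less than $1/2$. If $p_0\leq1$ or $p_\infty\leq1$, then $A$ gains $3$.
\end{lemma}
\begin{proof}
By symmetry we may assume $p_\infty\leq1$. For $x\in U\cap\bba^1$, let $A^x$ be the quadratic twist of $A$ by $t-x$, and let $H_x$ be its Hodge structure of weight two. The twist has trivial trace by $(\can)$. Its exponents are all $1/2$ at $x$, they are $\{\alpha_{\infty,i}+1/2\}$ at $\infty$, and they are unchanged elsewhere. So \eqref{degree} and \eqref{numbers} give $h^{2,0}(H_x)=p_\infty$. We claim that $A^x(\bbc(t))$ has positive rank for infinitely many $x$.

\smallskip
\textbf{1) The case $p_\infty=0$.} We only have to show that $H_x\neq0$. Put $f=\sum_{c\neq\infty}f_c$. Formula \eqref{numbers} for $A$ gives $f\geq2g$. If $H_x=0$, the same formula for $A^x$ gives $f=2g$ and $T_\infty=-1$. Choose a bad point $c\neq\infty$. The twist by $t-c$ then has total conductor at most $(f-1)+2g<4g$, which contradicts \eqref{numbers}.

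\smallskip
\textbf{2) The case $p_\infty=1$.} The line $H_x^{2,0}$ is spanned by
$$\varpi_x=s(t)\,\frac{dt}{\sqrt{t-x}},$$
where $s\neq0$ is a section of $\cae$ over $\bba^1$. The growth condition on $s$ at infinity does not depend on $x$, so we may take $s$ independent of $x$. By Proposition \ref{green} it is enough to show that this line is not flat.

Suppose that it is flat. Then the ratio between the absolute value of any period of $\varpi_x$ and the Hodge norm $\|\varpi_x\|$ is locally constant in $x$. Let $x$ tend, within a sector, to a bad point $c\notin\{0,\infty\}$. Up to a constant, $\|\varpi_x\|^2$ is the integral of $\|s(t)\|^2|t-x|^{-1}$ over $\bbc$, so it stays bounded away from zero.

For a flat section $v$ of $V^\vee$, a loop from $x$ around $c$ and back defines an anti-invariant cycle on the double cover. Its period is a constant multiple of
\begin{equation}\label{abel}
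\int_c^x\bigl\langle s(t),(T_c-1)v\bigr\rangle\,\frac{dt}{\sqrt{t-x}}.
\end{equation}
As the exponents at $c$ are less than $1/2$, this tends to $0$ when $x\to c$. Hence \eqref{abel} vanishes identically. Abel's integral transform is injective, so $\langle s(t),(T_c-1)v\rangle=0$ for all $v$ and all $t$ near $c$.

Let $W\subset V_\bbc$ be the smallest local subsystem in which $s$ takes its values. By analytic continuation, $W$ is spanned by the values of $s$ on any small disc. We have shown that $T_c$ acts trivially on $W$ for every $c\notin\{0,\infty\}$. So $W$ is a semisimple local system on $\bbg_m$ with quasi-unipotent monodromy, and it becomes trivial on some covering $t=u^N$. This contradicts $(\can)$, and the claim follows.

\smallskip
\textbf{3) Conclusion.} Choose distinct $x_1,x_2,x_3$ and points $P_i\in A^{x_i}(\bbc(t))$ of infinite order. The local monodromy of $A^{x_i}$ at $x_i$ is $-1$, so a rational point $P$ has infinite order if and only if $2P\neq0$. This is an open condition. We may therefore specialise and assume that the $x_i$ and $P_i$ are defined over $\bar k$.

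Adjoining the three roots $\sqrt{t-x_i}$ gives a $(\bbz/2)^3$-covering of $B$ with four branch points, hence of genus one. The $P_i$ lie in the eigenspaces of three distinct non-trivial characters. So they are independent modulo $A(\bar k(t))$.
\end{proof}

\begin{lemma}\label{two}
Assume $(\can)$, that $\deg\cae=2$, and that all exponents are less than $1/2$. Then $A$ gains $2$.
\end{lemma}
\begin{proof}
Choose the coordinate so that $\infty\in U$. For distinct $x,y\in U\cap\bba^1$, let $C$ be the curve $w^2=(t-x)(t-y)$, and let $H$ be the anti-invariant part of its Hodge structure from Proposition \ref{zucker}. Then
$$H^{2,0}=\{\varpi_s=s\,dt/w:\ s\in M\},\qquad M=H^0(B,\cae(-\infty)).$$
The bundle $\cae(-\infty)$ is $\cao(1)$ or $\cao^2$. Thus $g\leq2$, $\dim M=2$, the space $M$ generates $\cae$ at $x$ and at $y$, and no non-zero element of $M$ vanishes at both points.

\smallskip
\textbf{1) Relations between derivatives.} Suppose that $\theta_{\partial_x}\varpi_s+\theta_{\partial_y}\varpi_{s'}=0$. Then there is $s''\in M$ such that the form on the left below is exact away from the bad points and the ramification points:
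$$\Bigl(\frac{s}{2(t-x)}+\frac{s'}{2(t-y)}+s''\Bigr)\frac{dt}{w}=\nabla\Bigl(\frac{\tau}{w}\Bigr).$$
By local integration, $\tau$ is a holomorphic section of $V\otimes\cao$ on $U\cap\bba^1$ with
$$\tau(x)=-s(x),\qquad\tau(y)=-s'(y).$$
It has at most a simple pole at $\infty$, and its flat coordinates are bounded in sectors at the bad points.

Consider the image of $\tau/w$ in $(V\otimes\cao)/F\cong F^\vee$. It is regular above $x$ and $y$, where the polar parts lie in $F$. At a bad point, its pairing with a local section of $\cae_C$ is single-valued and $o(1/|z|)$, hence holomorphic. So this image lies in $H^0(C,\cae_C^\vee)=0$. Consequently $\tau$ takes values in $F$, and then so does $\nabla\tau$.

\smallskip
\textbf{2) If $\tau$ vanishes at a point $t_0\in U\cap\bba^1$, then $\tau=0$.} The section $\sigma=\tau/(t-t_0)$ is holomorphic on $U$, and both $\sigma$ and $\nabla\sigma$ take values in $F$. On $F$ the Hodge metric is the restriction of a flat Hermitian form. Therefore $\|\sigma\|^2$ is bounded, and
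$$\partial_t\bar\partial_t\|\sigma\|^2=\|\nabla_t\sigma\|^2\geq0.$$
A bounded subharmonic function on $U$ is constant. So $\sigma$ is flat, and it vanishes because the trace is trivial.

\smallskip
\textbf{3) Green's criterion holds.} Otherwise the $2\times2$ matrix $\bigl(Q(\lambda,\theta_v\varpi_s)\bigr)$, whose entries are linear forms in $\lambda$, has identically zero determinant. By unique factorisation, its rows or its columns are linearly dependent over $\bbc$.

In one case some $s\neq0$ satisfies $\theta_{\partial_x}\varpi_s=\theta_{\partial_y}\varpi_s=0$. Step 1 with $s'=0$ gives $\tau(y)=0$, so $s(x)=0$ by Step 2. Likewise $s(y)=0$, which is impossible.

In the other case, after exchanging $x$ and $y$ if needed, there is $\nu\in\bbc$ with $\theta_{\partial_x}\varpi_s+\nu\theta_{\partial_y}\varpi_s=0$ for all $s\in M$. The resulting sections $\tau$ generate $F$ at $x$. Hence $F$ is flat and $h=0$, and the local frames $\omega_i$ may be taken flat.

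Let $n$ be the total number of non-zero exponents. A bounded section $\sum\phi_i z^{-\alpha_{c,i}}\omega_i$ has $\phi_i(0)=0$ whenever $\alpha_{c,i}>0$. So the wedge product of $g$ independent sections $\tau$ is a rational section of $\det\cae$ with at least $n$ zeros, whose only pole has order at most $g$. This gives $n\leq2+g\leq4$. But by \eqref{degree} the exponents have sum $2$, and each is less than $1/2$. So $n\geq5$, a contradiction.

\smallskip
\textbf{4) Conclusion.} The twist by $(t-x)(t-y)$ therefore has positive rank for a dense set of pairs $(x,y)$. Choose two disjoint such pairs and specialise to $\bar k$ as in Lemma \ref{one}. The resulting biquadratic covering has genus one, and it raises the rank by at least two.
\end{proof}

\section{Choice of the base change}\label{cyclic}

\subsection{An inequality for roots of unity}
Call a tuple $(\gamma_1,\dots,\gamma_n)$ of rational numbers \emph{cyclotomic} if the multiset of the $2n$ numbers $\exp(\pm2\pi\sqrt{-1}\,\gamma_i)$ is Galois stable. The exponents at any point form a cyclotomic tuple. Estimates of the following kind appear in \cite{kl}.

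\begin{lemma}\label{cyclo}
A cyclotomic tuple of positive rational numbers satisfies
$$\sum_i\gamma_i\geq\frac n6+\frac13\sum_i\lceil\gamma_i-\tfrac12\rceil.$$
\end{lemma}
\begin{proof}
Let $\Lambda$ be the even function of period one equal to $\min(x,\frac23-x)$ on $[0,\frac12]$. The quantity $\gamma-\frac13\lceil\gamma-\frac12\rceil$ is at least $\Lambda(\gamma)$ for $\gamma>0$, and at least $2/3$ for $\gamma\geq1$. So it suffices to show, for $q\geq2$, that the mean $\Lambda_q$ of $\Lambda$ over the reduced fractions of denominator $q$ is at least $1/6$.

Summing arithmetic progressions gives
$$36\sum_{j\bmod d}\Lambda(j/d)=7d+\frac{-7-9\cdot\mathbf 1_{2\mid d}+16\cdot\mathbf 1_{3\mid d}}{d}.$$
Put $\Psi(q)=q^{-1}\prod_{p\mid q}(1-p)$, and $\Psi=0$ at non-integers. By M\"obius inversion,
$$36\,\varphi(q)\Lambda_q=7\varphi(q)-7\Psi(q)-\tfrac92\Psi(q/2)+\tfrac{16}3\Psi(q/3).$$
Since $|\Psi(q)|\leq\varphi(q)/q$, the last three terms have total absolute value at most $7,8,10,8$ according as $\gcd(q,6)=1,2,3,6$. This settles the case $\varphi(q)\geq10$.

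For $q=2,6,12,15$ one finds $\Lambda_q=1/6$. The remaining values are
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccccc}
q&3&4&5&7&8&9&10&14&16&18&20&24&30\\ \hline
\Lambda_q&\frac13&\frac14&\frac7{30}&\frac29&\frac5{24}&\frac5{27}&\frac15&\frac{25}{126}&\frac{19}{96}&\frac{11}{54}&\frac{11}{60}&\frac3{16}&\frac15
\end{array}$$
and all of them exceed $1/6$.
\end{proof}

\subsection{Reduction to intervals}\label{reduction}
Assume $(\can)$ and $\delta(A)\leq2$. The latter inequality reads
\begin{equation}\label{orb}
h+\sum_c\frac{\age_c(e_c)}{e_c}\leq2-\sum_c\Bigl(1-\frac1{e_c}\Bigr).
\end{equation}

If $e_c>1$ at three or more points, take a Galois covering $C\to B$ with ramification indices exactly $e_c$. By \eqref{degree} and \eqref{orb}, $0\leq\deg\cae_C\leq2-2g(C)$. If $C$ had genus one, then $h$ and all exponents on $C$ would vanish. Then $A$ would become constant on an \'etale covering of $C$, contrary to $(\can)$. So $C\cong\bbp^1$. In this case we replace $B$ by $C$ and put $a=b=1$.

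Otherwise, choose the coordinate so that $e_c=1$ outside $\{0,\infty\}$. Write $e_0=na$ and $e_\infty=nb$ with $a,b$ coprime; we may assume $a\leq b$. Replace $t$ by $t^{1/n}$. If there were five bad fibres, there are still at least three in $\bbg_m$.

In both cases all exponents on $\bbg_m$ are now less than $1/2$, by Lemma \ref{half}, and
\begin{equation}\label{orb2}
h+\sum_{c\in\bbg_m}\age_c(1)+\frac{\age_0(a)}a+\frac{\age_\infty(b)}b\leq\frac1a+\frac1b.
\end{equation}
This inequality is strict if \eqref{orb} is.

Let $B_N\to B$ be the covering $t=u^N$. Choose $M$ such that $A$ is semistable at both ramification points of $B_M$. A $\mu_M$-equivariant vector bundle on $\bbp^1$ is a sum of equivariant line bundles: split its Harder--Narasimhan filtration by averaging, and diagonalise the action on each piece. Apply this to $\cae_{B_M}$. The $i$-th summand has an invariant rational section with divisor $M\xi_i\,(0)-M\eta_i\,(\infty)$, for some $\xi_i,\eta_i\in\bbq$. The summands have positive degree, so we obtain non-empty open intervals
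$$I_i=(\eta_i,\xi_i),\qquad 1\leq i\leq g,$$
which we consider modulo $\bbz$.

On $B_N$ the exponents are $\{-N\xi_i\}$ at $0$ and $\{N\eta_i\}$ at $\infty$, and
\begin{equation}\label{degN}
\deg\cae_{B_N}=\sum_i\bigl(\lceil N\xi_i\rceil-\lfloor N\eta_i\rfloor\bigr).
\end{equation}
In particular $(\xi_i)$ and $(\eta_i)$ are cyclotomic. The invariants of Lemma \ref{one} on $B_N$ are
$$p_0(N)=\sum_i\bigl(\lceil N\xi_i-\tfrac12\rceil-\lfloor N\eta_i\rfloor\bigr),\qquad
p_\infty(N)=\sum_i\bigl(\lceil N\xi_i\rceil-\lfloor N\eta_i+\tfrac12\rfloor\bigr).$$
They satisfy
\begin{equation}\label{sum}
p_0(N)+p_\infty(N)=g+\sum_i\#\bigl(NI_i\cap\tfrac12\bbz\bigr).
\end{equation}
Call an interval \emph{low} if it lies in $(0,\frac12)$ modulo $\bbz$, and \emph{high} if it lies in $(\frac12,1)$. A low interval $NI_i$ contributes $(0,1)$ to $(p_0(N),p_\infty(N))$, and a high one contributes $(1,0)$.

Finally put
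$$J_i=\Bigl(\frac{\lfloor b\eta_i\rfloor}{b},\frac{\lceil a\xi_i\rceil}{a}\Bigr)\supset I_i,\qquad d_i=ab\,|J_i|,\qquad\gamma_i=\lceil a\xi_i\rceil-a\eta_i.$$
The $d_i$ are positive integers, which we order so that $d_1\geq\dots\geq d_g$. Let $J_*=(q/b,p/a)$, where $p,q$ are integers with $bp-aq=1$. Then $J_i\equiv d_iJ_*$ modulo $\bbz$. Inequality \eqref{orb2} becomes
\begin{equation}\label{budget}
d_1+\dots+d_g\leq a+b.
\end{equation}
The tuple $(\gamma_i)$ is positive and cyclotomic, and
\begin{equation}\label{gamma}
d_i=b\gamma_i+a\{b\eta_i\}\geq b\gamma_i,\qquad p_\infty(a)=\sum_i\lceil\gamma_i-\tfrac12\rceil.
\end{equation}

\subsection{The main proposition}

\begin{proposition}\label{tri}
Assume $\delta(A)\leq2$ and, if $4\leq g\leq7$, that $A$ has at least five bad fibres. Then $A$ gains $2$. If $g\geq3$ or $\delta(A)<2$, then $A$ gains $3$.
\end{proposition}
\begin{proof}
We may assume $(\can)$ and make the reductions of Section \ref{reduction}. If $p_0(N)\leq1$ or $p_\infty(N)\leq1$ for some $N$, then Lemma \ref{one} on $B_N$ shows that $A$ gains $3$. So we assume that
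\begin{equation}\label{fail}
p_0(N)\geq2\quad\text{and}\quad p_\infty(N)\geq2\qquad\text{for all }N\geq1.
\end{equation}

Measuring the distances from a point of $J_i$ to its two ends gives the following.
\begin{itemize}
\item If $J_i$ contains an integer, then $d_i\geq a+b$. By \eqref{budget} this forces $g=1$.
\item If $J_i$ meets $\frac12\bbz$, then $2d_i=ua+vb$ with integers $u,v\geq1$.
\end{itemize}

\smallskip
\textbf{1) The case $g\leq2$.} If $g=1$, then \eqref{sum} and \eqref{fail} show that $I_1$ contains at least three points of $\frac12\bbz$. So it contains an integer, and only one since $|J_1|\leq2$. If $g=2$, neither interval contains an integer, so both must contain $\frac12$ modulo $\bbz$.

In either case \eqref{budget} is an equality, so the original family has $\delta(A)=2$. Moreover $\deg\cae=2$ by \eqref{degN}. Now \eqref{fail} with $N=1$ says that the exponents at $0$ and $\infty$ are also less than $1/2$. By Lemma \ref{two}, $A$ gains $2$.

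\smallskip
From now on $g\geq3$. Then $a<b$, and $S=\sum\gamma_i\leq1+a/b<2$. Since $p_\infty(a)\geq2$, Lemma \ref{cyclo} gives
\begin{equation}\label{S1}
S\geq g/6+2/3.
\end{equation}
In particular $g\leq7$. If some $\gamma_i$ exceeds $1$, we may apply the lemma after subtracting $1$ from it. Thus
\begin{equation}\label{S2}
S\geq g/6+4/3\qquad\text{if some }\gamma_i>1.
\end{equation}

\smallskip
\textbf{2) The case $g=3$ contradicts \eqref{fail}.} The denominator $n$ of each $\xi_i$, $\eta_i$, $\gamma_i$ satisfies $\varphi(n)\leq6$, so $n\leq18$. By \eqref{sum}, some interval contains $\frac12$. By \eqref{budget} it is $I_1$, and $J_2,J_3$ avoid $\frac12\bbz$. As $I_1$ contributes $(1,1)$, one of $J_2,J_3$ is low and the other is high. Write $2d_1=ua+vb$ as above.

Suppose first that $(u,v)\neq(1,1)$. Then $d_2+d_3\leq b/2$, so $p_\infty(a)\geq2$ forces $\gamma_1>3/2$. By \eqref{S2}, $a/b\geq5/6$. From $3b<ua+vb<2a+2b$ we get $v=1$ and $u\geq3$. Hence
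$$\gamma_2+\gamma_3\leq\frac{d_2+d_3}{b}\leq\frac{b-a}{2b}\leq\frac1{12},$$
whereas each $\gamma_i$ is at least $1/18$. This is a contradiction.

So $d_1=(a+b)/2$, the integers $a,b$ are odd, and $J_1=(\frac12-\frac1{2b},\frac12+\frac1{2a})$. All $\gamma_i$ are less than $1$, so two of them exceed $1/2$, and $d_2\geq(b+1)/2$. The sum of a low and a high interval does not contain $\frac12$ modulo $\bbz$, so $d_2+d_3\neq d_1$. Hence $d_2+d_3\leq d_1-1$, which gives $a\geq5$ and $b\geq7$.

The only fractions in $[\frac37,\frac12)$ with $\varphi(n)\leq6$ are $\frac37$ and $\frac49$. Thus $\eta_1$ is one of these, and $b\leq9$. By Galois stability, some $\pm\eta_i$ equals $\frac17$ or $\frac19$. The remaining possibilities are:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
(a,b)&(d_1,d_2,d_3)&J_1&J_2&J_3\\ \hline
(5,9)&(7,5,1)&(\frac49,\frac35)&(\frac89,1)&(\frac79,\frac45)\\
(7,9)&(8,5,1)&(\frac49,\frac47)&(\frac79,\frac67)&(\frac59,\frac47)\\
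(5,7)&(6,4,1)&(\frac37,\frac35)&(\frac27,\frac25)&(\frac47,\frac35)\\
(7,9)&(8,6,1)&(\frac49,\frac47)&(\frac13,\frac37)&(\frac59,\frac47)\\
(7,9)&(8,5,2)&(\frac49,\frac47)&(\frac79,\frac67)&(\frac19,\frac17)
\end{array}$$
In the first two rows $J_2$ and $J_3$ are both high. In the next two, no $\pm\eta_i$ can equal $\frac17$ or $\frac19$. In the last row $\xi_1\in\{\frac59,\frac47\}$, so some $\pm\xi_i$ equals $\frac19$ or $\frac27$. This is impossible, because $\xi_2\in(\frac79,\frac67]$ and $\xi_3\in(\frac19,\frac17]$.

\smallskip
It remains to treat $4\leq g\leq7$. By \eqref{S2} all $\gamma_i$ are at most $1$, so two of them exceed $1/2$. Hence
\begin{equation}\label{small}
d_1,d_2\geq\frac{b+1}2,\qquad g-2\leq d_3+\dots+d_g\leq a-1.
\end{equation}
In particular $a\geq3$. Equality on the right forces $d_1=d_2=(b+1)/2$.

\smallskip
\textbf{3) The cases $a=3$ and $a=4$ contradict \eqref{fail}.} If $a=3$, then $g=4$, $d_3=d_4=1$ and $d_1=d_2=(b+1)/2$. By \eqref{S1} we have $b\leq9$, so $b$ is $5$ or $7$. For $b=5$ the $J_i$ are $(\frac35,\frac23)$ and $(\frac45,1)$, all high. For $b=7$ they are $(\frac27,\frac13)$ and $(\frac17,\frac13)$, all low. Both contradict \eqref{fail}.

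If $a=4$, then $b$ is odd and $d_1\leq(b+3)/2\leq b$. The interval $2J_i$ has length at most $1/2$ and right end $d_i/2$ modulo $\bbz$. So it is low when $d_i$ is odd and high when $d_i$ is even. By \eqref{fail} with $N=2$, at least two $d_i$ are even and at least two are odd.

By \eqref{small}, $(d_3,\dots,d_g)$ is $(1,1)$, $(2,1)$ or $(1,1,1)$. The second is excluded, since it forces $d_1=d_2$. In the other two cases $d_1,d_2$ are even and $d_1+d_2\leq b+2$. So $d_1=d_2=(b+1)/2$ and $b\equiv3\pmod4$. Now $S\leq1+(g-1)/b$, and \eqref{S1} gives $b\leq9$, so $b=7$. The $J_i$ are then $(\frac57,\frac34)$ and $(\frac67,1)$, all high. This again contradicts \eqref{fail}.

\smallskip
\textbf{4) If $a\geq5$, the covering $B_a$ raises the rank by at least $3$.} By \eqref{degN}, $\deg\cae_{B_a}=\sum\lceil\gamma_i\rceil=g$. So $h^{2,0}=0$ on $B_a$, and the increase in rank is
$$\rho=\sum_{\chi\neq1}\dim H^1\bigl(B,j_*(V\otimes\chi)\bigr),$$
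where $\chi$ runs over the characters of $\mu_a$. By \eqref{numbers}, the term of $\chi$ equals $f-n_0(\chi)-n_\infty(\chi)$. Here $f=\sum_{c\in\bbg_m}f_c$, and $n_c(\chi)$ is the dimension of the local invariants of $V\otimes\chi$ at $c$. The hypothesis on bad fibres gives $f\geq3$.

We claim that $n_\infty(\chi)=0$ for $\chi\neq1$. Otherwise some $\eta_i$ lies in $\frac1a\bbz\smallsetminus\bbz$. Then $\gamma_i=1$, and Lemma \ref{cyclo} applied to the other $\gamma_j$ gives $S\geq11/6$. Also $b\eta_i\notin\bbz$, so the lemma applied to the non-zero $\{b\eta_j\}$ gives $\sum\{b\eta_j\}\geq1/6$. By \eqref{gamma}, $\sum d_j\geq(11b+a)/6>a+b$, contradicting \eqref{budget}.

Since $\sum_\chi n_0(\chi)\leq2g$, we obtain
$$\rho\geq3(a-1)-2g.$$
For $a\geq7$ this is at least $4$, because $g\leq7$.

Now let $a\in\{5,6\}$. If $g\leq a$, then $\rho\geq a-3$. Otherwise \eqref{small} gives $g=a+1$ and $d_3=\dots=d_g=1$. The $J_i$ with $i\geq3$ then all equal $J_*$, so these indices contribute to $n_0(\chi)$ for at most two characters. Discarding those characters gives $\rho\geq3(a-3)-4\geq a-3$. Thus $\rho\geq3$ when $a=6$. When $a=5$ we have $\rho>0$, and $\rho$ is divisible by $4$ because the four non-trivial characters are conjugate.
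\end{proof}

\subsection{Proofs of the theorems}\label{proofs}
We return to the notation of the introduction.

\begin{proof}[Proof of Theorem \ref{mainbis}]
The variety $A'$ has trivial trace, the same bad points as $A$, and $\delta(A')=\delta(A)$. Apply Lemma \ref{kodaira} and Proposition \ref{tri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use only that $A'$ gains $m$. The variety $A$ is isogenous to $A_0\times A'$, and $A_0$ contributes $\rk A_0(k')$ to both sides of \eqref{jump}. So it suffices to treat $A'$. Put $r=\rk A'(\bar k(B))$, which is finite by the Lang--N\'eron theorem.

Suppose that $A'$ satisfies $(\can)$, and take $\psi:C\to B$ as in Theorem \ref{mainbis}. Choose $k_0$ so that $\psi$ and $r+m$ independent points of $A'(\bar k(C))$ are defined over $k_0$, and so that $C(k_0)$ is infinite. The trace of $A'$ over $C$ is trivial. By Silverman's theorem \cite{sil}, these points specialise to independent points at almost all $x\in C(k_0)$. Then $t=\psi(x)$ satisfies \eqref{jump} for every $k'\supset k_0$.

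If $(\can)$ fails, then $A'$ contains a non-zero constant abelian variety $A_1$ over some $\psi:C\to B$ of genus at most one. Choose a field of definition $k_0$ with $C(k_0)$ infinite and $\rk A_1(k_0)\geq r+m$. Almost all $t\in\psi(C(k_0))$ then satisfy \eqref{jump}.
\end{proof}

\section{Examples}\label{examples}

In this section, ``the rank jumps by $n$'' means that the conclusion of Theorem \ref{main} holds with $m=n$.

\subsection{Calabi--Yau varieties}
Suppose that $\caa$ is smooth with trivial canonical class and that the family is non-constant. If $\dim\caa=3$, the rank jumps by two. If $\dim\caa=4$ and the trace is trivial, it jumps by three. This includes the abelian fibred Calabi--Yau threefolds with a section whose rational points are studied in \cite{bhpt}. Neither a second fibration nor a section of infinite order is required.

\subsection{Families of Jacobians}
The next statement should be compared with \cite[Theorem 1.9]{hs}, which gives a jump of one over $k$ under a unirationality hypothesis.

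\begin{proposition}
Let $\cax$ be a smooth projective surface over $k$ with $p_g=0$, and let $\cax\to\bbp^1$ be a fibration in curves of genus two with non-constant Jacobian. Then the rank of the Jacobians jumps by two.
\end{proposition}
\begin{proof}
The Hodge structure $H^1(B,j_*V)$ is a subquotient of $H^2(\cax)$, so it has $h^{2,0}=0$. For the non-constant part, \eqref{numbers} gives $\deg\cae=g\leq2$. Taking $e=1$ in the definition of $\delta_c$ shows that $\delta(A)\leq\deg\cae$. Now apply Proposition \ref{tri}.
\end{proof}

The surface may be rational, Enriques, or of general type.

Lemma \ref{one} also applies directly in higher genus. Let $P(X,Y)$ be a general polynomial of degree $5$ or $6$, and consider the curves $P(X,Y)=t$, of genus $6$ or $10$. The fibres over $\bba^1$ are at worst nodal, so their exponents vanish. For general $x$, the base change $P(X,Y)=x+w^2$ is birational to a K3 surface, and hence $p_\infty\leq1$. So the rank of the Jacobians jumps by three.

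\subsection{Kodaira dimension one}\label{sharp}
Pirola \cite{pi} proved that the Kummer variety of a very general complex abelian variety $A_1$ of dimension $q\geq3$ contains no curve of geometric genus less than $q-2$. Take $q\geq4$, and let $A$ be the twist of $A_1$ by a double covering $Y\to\bbp^1$ of genus at least two. Then $\delta(A)=g(Y)+1>2$, so $\kappa(\caa)=1$.

Let $C\to\bbp^1$ have genus at most one. Then $C\times_{\bbp^1}Y$ is irreducible, and a point of $A(\bbc(C))$ is an anti-invariant map from its normalisation to $A_1$. The induced map $C\to A_1/\{\pm1\}$ must be constant, so the point is $2$-torsion. Thus no covering of genus at most one raises the rank of $A$. Over $\bbc$, the bound $\kappa(\caa)\leq0$ in Theorem \ref{mainbis} therefore cannot be relaxed.

\end{document}
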